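\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Complete mean-field phase diagram of the Anderson impurity model for arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the unrestricted Hartree-Fock ground-state problem of the Anderson impurity with $N=2f+1$ components analytically, for every $N\geq3$, level position, repulsion $U$ and level width $\Gamma$. For $N\geq4$ and $\pi\Gamma<U$ we prove that there are exactly $N-1$ magnetic phases, each with two distinct occupations. They are bounded by $N$ first-order lines that meet at one point. The case $N=3$ is exceptional: it has an additional phase with three distinct occupations, entered continuously. For $f=3/2$ these results correct the previously reported phase boundaries and degeneracies. We also include the spin-mixing interaction for $f=3/2$ and obtain the thresholds for magnetic and quadrupolar order in closed form.
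\end{abstract}
\maketitle

\section*{I. INTRODUCTION}
The Anderson impurity model (AIM) explains how a repulsion $U$ turns a virtual bound state of half-width $\Gamma$ into a local moment\cite{1}. For spin 1/2, Hartree-Fock theory gives one magnetic phase, confined to $\pi\Gamma<U$, with a continuous boundary. Kondo screening restores the symmetry at low energies\cite{2}, but the mean-field diagram identifies the local-moment regime and is the starting point of more refined theories\cite{3}.

With $N>2$ components, many self-consistent solutions compete. Coqblin and Blandin found that orbital degeneracy can make the onset of magnetism discontinuous\cite{4}. Galpin, Gilbert and Logan treated every even $N$ at the particle-hole symmetric point, where the levels split into two equal groups\cite{3}. In the homogeneous SU($N$) Fermi gas, a cubic Landau invariant makes the ferromagnetic transition first order\cite{5}, and the pattern of symmetry breaking has been found numerically\cite{6}.

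Motivated by large-spin ultracold atoms, Mi and Gu studied the spin-3/2 AIM numerically at general filling\cite{7}. They found three magnetic phases and suggested that the transitions between them are first order. They ranked the solutions by the mean Hartree level energy per impurity atom. That quantity is not the variational energy, and it gives different boundaries for particles and for holes. They left the spin-mixing interaction as an open problem. To our knowledge, the mean-field ground states have not been classified for general $N$ and filling.

Here we give this classification with proofs, and then add spin mixing for $f=3/2$. The main tool is a sum rule over all roots of the self-consistency equation, including the unphysical ones. Section II derives the energy functional and the sum rule. Section III gives the phase diagram, the local moments and the effect of spin mixing. Section IV concludes, and the Appendix derives the limiting forms of the boundaries.

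\section*{II. MODEL AND FORMULAS}
We consider
\begin{align}
H&=\sum_{\mathbf{k},\sigma}E_{\mathbf{k}}C^\dagger_{\mathbf{k}\sigma}C_{\mathbf{k}\sigma}+E_dn_d+\frac U2n_d(n_d-1)\nonumber\\
&+V\sum_{\mathbf{k},\sigma}\left(C^\dagger_{\mathbf{k}\sigma}d_\sigma+{\rm H.c.}\right)+JP^\dagger P,
\end{align}
where $\sigma=-f,\dots,f$ and $n_d=\sum_\sigma d^\dagger_\sigma d_\sigma$. The operator $P=\sum_{\sigma>0}(-1)^{f-\sigma}d_{-\sigma}d_\sigma$ annihilates a singlet pair. For $f=3/2$, the last term is the rotationally invariant spin-mixing interaction\cite{8}. We set $J=0$ until Sec.~III\,C. The model is then U($N$) invariant, and odd $N$ is also allowed. As in Refs.~\onlinecite{1,7}, the temperature is zero and the band is flat and wide, with density of states $\rho_F$ and $\Gamma=\pi V^2\rho_F$.

Throughout, a ground state is a Slater determinant of lowest energy at fixed Fermi energy $E_F$. No restriction is placed on the impurity density matrix $\rho_{\sigma\sigma'}=\langle d^\dagger_{\sigma'}d_\sigma\rangle$.

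A noninteracting impurity with level matrix $E_F+\epsilon$ has $\epsilon=\Gamma\cot\pi\rho$ in its ground state. That state minimizes the host and hybridization energy $K$ among all states with the same $\rho$. The Hellmann-Feynman theorem gives $dK=-{\rm Tr}\,\epsilon\,d\rho$. Integrating, and applying Wick's theorem to the interaction, we obtain up to a constant
\begin{align}
E&=(E_d-E_F){\rm Tr}\rho-\frac\Gamma\pi{\rm Tr}\ln\sin\pi\rho\nonumber\\
&+\frac U2\left[({\rm Tr}\rho)^2-{\rm Tr}\rho^2\right].\label{E}
\end{align}

Write the eigenvalues of $\rho$ as $1/2+\phi_i/\pi$ with $|\phi_i|<\pi/2$. Define $S=\sum_i\phi_i$ and
\begin{align}
g=\frac{\pi\Gamma}U,\quad x=\frac{E_F-E_d}U,\quad h=\pi\left(x-\frac{N-1}2\right).
\end{align}
Up to a state-independent term, $\pi^2E/U$ equals
\begin{align}
F&=\sum_iW(\phi_i)+\tfrac12(h-S)^2,\label{F}\\
W(\phi)&=-g\ln\cos\phi-\tfrac12\phi^2+{\rm const},
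\end{align}
where the constant makes $\min W=0$. Since $F$ diverges as $|\phi_i|\to\pi/2$, a ground state exists and obeys
\begin{align}
w(\phi_i)\equiv g\tan\phi_i-\phi_i=\lambda,\qquad\lambda=h-S.\label{sc}
\end{align}
For $N=4$ these are the self-consistent equations of Ref.~\onlinecite{7}. Along a family of solutions, $dF/dh=\lambda$. The particle-hole transformation reverses the signs of $\phi_i$, $h$ and $\lambda$. We call its result the mirror image.

For $g\geq1$, $F$ is strictly convex and the only solution is nonmagnetic. From now on $g<1$. Then $W$ has two minima $\pm\phi_0$ and two inflection points $\pm\phi_s$, with
\begin{align}
g\tan\phi_0=\phi_0,\qquad\cos^2\phi_s=g.
\end{align}
Put $\Lambda=-w(\phi_s)$, so that $0<\Lambda<\pi/2$. Let $A(\mu)$, $\mu\geq-\Lambda$, be the inverse of $w$ on $[\phi_s,\pi/2)$. For $|\lambda|>\Lambda$, the equation $w=\lambda$ has one root in $(-\pi/2,\pi/2)$. For $|\lambda|<\Lambda$ it has three,
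\begin{align}
a=A(\lambda)\;>\;c(\lambda)\;>\;b=-A(-\lambda).
\end{align}
Their derivatives with respect to $\lambda$ satisfy $a',b'>0>c'$.

\emph{Sum rule.} For $|\lambda|<\Lambda$,
\begin{align}
&1+a'+b'+c'=-R,\label{sum}\\
&R(\lambda)=\sum_{m\geq1}\left[A'(m\pi+\lambda)+A'(m\pi-\lambda)\right]>0.\nonumber
\end{align}
To prove this, take the square $|{\rm Re}\,\phi|,|{\rm Im}\,\phi|\leq M\pi$ with $M$ a large integer. On its boundary $\tan\phi$ is bounded uniformly in $M$. By Rouch\'e's theorem, $g\sin\phi-(\phi+\lambda)\cos\phi$ has $2M+1$ zeros inside. These are exhausted by $a,b,c$ and $\pm[m\pi+A(m\pi\pm\lambda)]$ with $1\leq m<M$. The residue of $1/(w-\lambda)$ at each root is the derivative of that root with respect to $\lambda$. On the boundary $1/(w-\lambda)=-1/\phi+O(M^{-2})$, so the sum of the residues tends to $-1$. This is Eq.~(\ref{sum}).

As $\lambda\to\Lambda$, the roots $b$ and $c$ merge at $-\phi_s$. Then $b'+c'$ tends to the residue at the double root, $-2w'''/(3w''^2)=-1-\frac13\cot^2\phi_s$. Hence
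\begin{align}
A'(\Lambda)+R(\Lambda)=\frac g{3(1-g)}.\label{edge}
\end{align}

\emph{Three inequalities.} Let $z=\mu+A(\mu)=g\tan A(\mu)$ and $\kappa^2=g(1-g)$. For $\mu>-\Lambda$, $z$ is increasing and exceeds $\kappa$. We have
\begin{align}
&A'=\frac g{z^2-\kappa^2},\qquad(\ln A')'=-\frac{2z(1+A')}{z^2-\kappa^2},\nonumber\\
&C(\mu)\equiv\left(\mu+\frac\pi2\right)^2A'=g\,\frac{[1+(\pi/2-A)/z]^2}{1-\kappa^2/z^2}.\nonumber
\end{align}
Thus $(\ln A')'$ is negative and strictly increasing, and $C$ is strictly decreasing. Note also that $m\pi\pm\lambda>|\lambda|$ for $m\geq1$.

The property of $(\ln A')'$, applied term by term, gives
\begin{align}
(R/a')'>0,\qquad(b'/a')'>0.\label{i1}
\end{align}
The decrease of $C$ gives
\begin{align}
\frac R{a'}<\sum_{m\geq1}\sum_\pm\left(\frac{\lambda+\pi/2}{m\pi\pm\lambda+\pi/2}\right)^2.\nonumber
\end{align}
The right side increases with $\lambda$. It equals $\pi^2/4-2$ at $\lambda=0$ and $\pi^2/3-1$ at $\lambda=\pi/2$. Therefore
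\begin{align}
R<a'\ \ (\lambda\leq0),\qquad R<3a'\ \ (|\lambda|<\Lambda).\label{i2}
\end{align}
Finally, let $D(\lambda)=\int_0^\lambda R$. By Eq.~(\ref{sum}), $D=-(\lambda+a+b+c)$. For $0<\lambda\leq\Lambda$,
\begin{align}
D&\leq\sum_{m\geq1}\frac{2\lambda C(\lambda)}{(m+\frac12)^2\pi^2-\lambda^2}<\frac{2\lambda C(\lambda)}{\pi^2},\nonumber\\
a-\phi_0&=\int_0^\lambda A'\geq\frac{\lambda C(\lambda)}{\frac\pi2(\lambda+\frac\pi2)}>\frac{2\lambda C(\lambda)}{\pi^2},\nonumber
\end{align}
where we used $\lambda<\pi/2$ and $\sum_m1/[m(m+1)]=1$. Thus
\begin{align}
D(\lambda)<a-\phi_0\qquad(0<\lambda\leq\Lambda).\label{i3}
\end{align}

\section*{III. ANALYTICAL RESULTS AND DISCUSSION}
\subsection{Mean-field magnetic phase diagram}
We say that a state is in phase $k$ if $k$ eigenvalues of $\rho$ equal $n_+$ and the other $N-k$ equal $n_-<n_+$. Phases $0$ and $N$ are the nonmagnetic states below and above half filling. Define
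\begin{align}
\bar h_k=(2k-N)\phi_0,\qquad0\leq k\leq N.
\end{align}

\textbf{Theorem 1.} Let $J=0$ and $0<g<1$.

(i) For $N\geq4$, the ground state passes through phases $0,1,\dots,N$ as $h$ increases. Within each phase it is unique up to U($N$) rotations, and its occupations are analytic. Phases $k-1$ and $k$ coexist at a single point $h_k$, where the total occupation jumps. The functions $h_k(g)$ are analytic and obey
\begin{align}
&\bar h_{k-1}<h_k<\bar h_k,\qquad h_{N+1-k}=-h_k,\label{b1}\\
&h_k<\bar h_k-\phi_0\qquad{\rm if}\ 2k>N+1.\label{b2}
\end{align}

(ii) For $N=3$, the transitions $0\to1$ and $2\to3$ are likewise first order and obey Eq.~(\ref{b1}). Phases 1 and 2 are separated by the window $|h|<D(\Lambda)$, in which all three occupations differ. The transitions at its two edges are continuous.

(iii) For $N\geq6$, no solution with three distinct occupations is even a local minimum.

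The proof first lists the local minima, then eliminates candidates with trial states, and finally orders the survivors.

\emph{Step 1: local minima.} The Hessian of $F$ is $w'(\phi_i)\delta_{ii'}+1$. The determinant test used below for such matrices is familiar from chains of bistable springs\cite{9} and SU($N$) ferromagnets\cite{10}. The sum rule allows us to evaluate it.

For $|\lambda|>\Lambda$ all components are equal and the Hessian is positive definite. Let $|\lambda|<\Lambda$. If no component equals $c$, it is again positive definite. If two components equal $c$, moving them in opposite directions lowers $F$.

There remain the states $(a^k,c,b^l)$ with $k+l=N-1$, where exponents denote multiplicities. By mirror symmetry we take $k\geq l$. Such a state solves Eq.~(\ref{sc}) at $h=\lambda+ka+lb+c$, and Eq.~(\ref{sum}) gives
\begin{align}
h'=(k-1)a'+(l-1)b'-R.
\end{align}
The Hessian has at least $N-1$ positive eigenvalues, and its determinant is $h'\prod_iw'(\phi_i)$. It is therefore positive definite if $h'<0$ and indefinite if $h'>0$. There are three cases.

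(a) If $l\geq2$, then $h'\geq a'+b'-R>0$ by Eq.~(\ref{i2}) and its mirror image. The state is unstable.

(b) If $l=1$, then $h'/a'=N-3-R/a'$. The state is always stable for $N=3$. By Eq.~(\ref{i2}), it is unstable for $N\geq6$, and also for $N=4,5$ when $\lambda\leq0$. Together with (a), this proves part (iii).

(c) If $l=0$, then $h'/a'=N-2-(b'+R)/a'$. By Eq.~(\ref{i1}) this decreases from $N-2$ to $-\infty$ and has one simple zero $\lambda_t$. The state is stable for $\lambda>\lambda_t$ and unstable for $\lambda<\lambda_t$. At $\lambda_t$ it is not a minimum, because the third derivative of $F$ along the null vector $(\phi_i')$ is $\sum_iw''(\phi_i)\phi_i'^3=-h''\neq0$. For $N\geq4$, Eq.~(\ref{i2}) and $a'(0)=b'(0)$ give $\lambda_t>0$.

At $\lambda=\Lambda$ each component equals $a$ or $-\phi_s$. If at most one equals $-\phi_s$, the Hessian is positive definite. If three or more do, displacing three of them along $(2,-1,-1)$ changes $F$ first at cubic order, so the state is unstable. If exactly two do, the state is the end point of family (b). The case $\lambda=-\Lambda$ is the mirror image.

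Let $\mathcal B_k$ be the branch $(a^k,b^{N-k})$ with $|\lambda|<\Lambda$. We extend $\mathcal B_N$ to all $\lambda>-\Lambda$, and continue $\mathcal B_{N-1}$ through $\lambda=\Lambda$ by the stable states of case (c). We extend $\mathcal B_0$ and $\mathcal B_1$ by the mirror images. The Hessian is positive definite on each branch. Hence $\mathcal B_k$ is an analytic graph over an open interval of $h$, which contains $\bar h_k$, and its states are in phase $k$.

We have shown that every local minimum lies on some $\mathcal B_k$ or, up to a mirror image, has the form
\begin{align}
(a^{N-2},c,b).\label{three}
\end{align}
Here $|\lambda|\leq\Lambda$ for $N=3$, and $0<\lambda\leq\Lambda$ for $N\geq4$.

\emph{Step 2: trial states.} We have $F\geq0$, with equality exactly when every $\phi_i=\pm\phi_0$ and $S=h$. So at $h=\bar h_k$ the only ground state is the one on $\mathcal B_k$.

Now take any ground state with $\lambda\geq0$ in which $k<N$ components equal $a$. Write these as $\phi_0+\xi_i$, with $\xi_i=\alpha\equiv a-\phi_0$, and write the others as $-\phi_0+\xi_i$. All the $\xi_i$ lie in $[0,\phi_0]$. For $\alpha$ this follows from the concavity of $A$, which gives $\alpha\leq A(0)-A(-\lambda)<\phi_0$. Equation (\ref{sc}) reads
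\begin{align}
h=\bar h_k+\lambda+\sum_i\xi_i.\label{hx}
\end{align}

Suppose that $h\geq\bar h_{k+1}$. Move one component from the left well to $\phi_0$, and multiply the other $\xi_i$ by $\tau$. Since the removed displacement is at most $\phi_0$, Eq.~(\ref{hx}) allows a choice $0\leq\tau<1$ for which the new $h-S$ equals $\tau\lambda$. No term of Eq.~(\ref{F}) increases and at least one decreases, a contradiction. Thus
\begin{align}
\bar h_k\leq h<\bar h_{k+1}.\label{t1}
\end{align}

Suppose next that $\lambda>0$, $2k+1>N$ and $h\geq\bar h_k+\phi_0$. Then $\tau=(\bar h_{k+1}-h)/(h-\bar h_k)$ lies in $(0,1]$. Send $N-k-1$ of the components $a$ to $-\phi_0-\tau\alpha$, and every other component to $\phi_0-\tau\xi_i$. The new $h-S$ equals $-\tau\lambda$. Since $w$ is strictly convex on $[0,\pi/2)$, we have $W(\phi_0-\alpha)<W(\phi_0+\alpha)$. The $2k+1-N$ components $a$ that stay on the right therefore lower $F$, and no other term increases. This is again a contradiction, so
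\begin{align}
h<\bar h_k+\phi_0\qquad(\lambda>0,\ 2k+1>N).\label{t2}
\end{align}

For $N\geq4$, the state (\ref{three}) has $k=N-2$ and meets both conditions in Eq.~(\ref{t2}). However, Eq.~(\ref{i3}) gives
\begin{align}
h=(N-3)a-D>(N-3)\phi_0=\bar h_{N-2}+\phi_0.\nonumber
\end{align}
It is therefore never a ground state.

\emph{Step 3: ordering.} Let $N\geq4$. By Eq.~(\ref{t1}) and its mirror image, every ground state with $\bar h_k\leq h\leq\bar h_{k+1}$ lies on $\mathcal B_k$ or $\mathcal B_{k+1}$. For $h<\bar h_0$ it lies on $\mathcal B_0$, and for $h>\bar h_N$ on $\mathcal B_N$.

The two subsets of $[\bar h_k,\bar h_{k+1}]$ on which $\mathcal B_k$ and $\mathcal B_{k+1}$ are optimal are closed. Indeed, a limit of ground states is a ground state, and a solution with positive definite Hessian cannot be a limit of solutions on another branch. The two subsets are nonempty and cover the interval, so they intersect.

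On the subinterval where both branches exist,
\begin{align}
\frac d{dh}(F_k-F_{k+1})=\lambda_k-\lambda_{k+1}>0,\label{cross}
\end{align}
where subscripts label the branch. For $1\leq k\leq N-2$ this holds because $\lambda_k\geq0\geq\lambda_{k+1}$, and they do not vanish together. For $k=N-1$ it holds because $\lambda+NA(\lambda)$ is increasing, equals $h$ at $\lambda_N$, and exceeds $h$ at $\lambda_{N-1}$. The case $k=0$ is the mirror image.

The subsets therefore share exactly one point, $h_{k+1}$. By connectedness, $\mathcal B_k$ is optimal below it and $\mathcal B_{k+1}$ above it. The total occupation jumps there by $(\lambda_k-\lambda_{k+1})/\pi>0$. Analyticity in $g$ follows from Eq.~(\ref{cross}) and the implicit function theorem. Since $\lambda_t>0$, we have $\lambda>0$ on $\mathcal B_k$ whenever $h>\bar h_k$, so Eq.~(\ref{t2}) gives Eq.~(\ref{b2}). This proves part (i).

For $N=3$, the states (\ref{three}) have $h=-D(\lambda)$ and cover $|h|\leq D(\Lambda)$ exactly once. By Eq.~(\ref{i3}), $D(\Lambda)<\phi_0$, so this window lies inside $(\bar h_1,\bar h_2)$. Its end states are the limits of $\mathcal B_1$, which exists only to its left, and of $\mathcal B_2$, which exists only to its right. Thus there is just one candidate at each $h\in[\bar h_1,\bar h_2]$, and it varies continuously. In the two outer intervals the crossing argument applies unchanged. This proves part (ii). $\square$

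\subsection{Occupation numbers and local magnetic moments}
Let $N\geq4$. The ground states of phase $k$ form the manifold ${\rm U}(N)/[{\rm U}(k)\times{\rm U}(N-k)]$, of dimension $2k(N-k)$. It contains $\binom Nk$ states that are diagonal in $\sigma$. On this manifold the moment $m=2\sum_\sigma\sigma\rho_{\sigma\sigma}$ has the maximum
\begin{align}
m_{max}=k(N-k)(n_+-n_-).
\end{align}
In every magnetic phase,
\begin{align}
\frac{\phi_0}\pi<n_+-n_-\leq\frac{2\phi_0}\pi.\label{mom}
\end{align}
For the lower bound take $\lambda\geq0$. The larger $\phi$ is then at least $\phi_0$, and the smaller one is negative. For the upper bound, $a-b=A(\lambda)+A(-\lambda)$ is maximal at $\lambda=0$ by concavity, and $a-c\leq a-b$.

Each phase therefore has its largest moment exactly on the line $h=\bar h_k$. There the splitting equals Anderson's value for the symmetric spin-1/2 model, whatever $N$ and $k$ are. The moment vanishes continuously only at the point $g=1$, $h=0$, where all $N$ boundaries meet. Everywhere else on the outer boundary it drops to zero by a jump larger than $(N-1)\phi_0/\pi$.

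Let $x_k=(N-1)/2+h_k/\pi$. The Appendix shows that, as $g\to1$,
\begin{align}
h_N\simeq N\sqrt{\frac{3(N^2-3N+3)}{N^2-N+1}\,(1-g)},\label{tip}
\end{align}
and that, as $g\to0$ with $L=\ln(1/g)$,
\begin{align}
x_k=k-1+\nu_k\frac{gL}{2\pi^2}+O(g\ln L).\label{atom}
\end{align}
Here $\nu_k=N+1-2k$ for $1<k<N$, and $\nu_1=-\nu_N=N-2$.

For $f=3/2$, phases 1, 2 and 3 are the phases I, II and III of Mi and Gu\cite{7}. Theorem 1 proves their suggestion of first-order inner boundaries, but places those boundaries elsewhere. At $g=0.2$, their half-filled solution gives $\phi_0/\pi=0.4558$. Equations (\ref{b1}) and (\ref{b2}) then require
\begin{align}
x_2+x_3=3,\qquad1.5<x_3<1.956,
\end{align}
whereas they report $x_2=1.401$ and $x_3=2.315$. The difference comes from their energy criterion, which counts the interaction twice, omits the logarithmic term of Eq.~(\ref{E}), and divides by the occupation. With Eq.~(\ref{E}), particles and holes give the same diagram. The reported fourfold degeneracies are replaced by manifolds of dimensions 6, 8 and 6.

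\subsection{Spin mixing for $f=3/2$}
Now let $N=4$ and $j=J/U\neq0$. The singlet and quintet interactions are $U+2J$ and $U$. We take both to be repulsive, so $j>-1/2$. Let $\tilde\rho=\Theta\rho\Theta^{-1}$, where $\Theta$ is time reversal. We call a state magnetic if $\rho\neq\tilde\rho$, and quadrupolar if $\rho+\tilde\rho$ is not a multiple of the identity. Phases I and III have both orders. In this subsection $h=\pi[x-(3+j)/2]$, and any $g>0$ is allowed.

\textbf{Theorem 2.} Define
\begin{align}
g_M=1+j,\qquad g_Q=\begin{cases}1-j,&j<0,\\ 3(1+j)/(3+j),&j>0.\end{cases}
\end{align}

(i) A magnetic ground state exists for some $E_d$ if and only if $g<g_M$. A quadrupolar one exists if and only if $g<g_Q$. One with both orders exists if and only if $g<\min(g_M,g_Q)$.

(ii) For $g$ between the two thresholds, the one remaining order occupies exactly the region
\begin{align}
|h|<(3+j)\theta+g\tan\theta,\quad\cos^2\theta=\frac g{1+|j|},\label{hc}
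\end{align}
with $0<\theta<\pi/2$. It vanishes continuously at the edges.

(iii) At $h=0$, for every $g<1+|j|$, the ground state is purely magnetic if $j>0$ and purely quadrupolar if $j<0$.

\emph{Reduction to pairs.} Wick's theorem adds $(J/2){\rm Tr}\rho\tilde\rho$ to Eq.~(\ref{E}). With $\Phi=\pi(\rho-1/2)$, the stationarity condition becomes $w(\Phi)+j\tilde\Phi=\lambda$. Hence $\tilde\Phi$ commutes with $\Phi$. The operator $\Theta$ maps their joint eigenspace $(\phi,\bar\phi)$ onto $(\bar\phi,\phi)$, and $\Theta^2=-1$. Every solution is therefore diagonal in a basis of Kramers pairs, and
\begin{align}
F=\sum_{p=1}^2\left[W(\phi_p)+W(\bar\phi_p)+j\phi_p\bar\phi_p\right]+\tfrac12(h-S)^2.\label{Fj}
\end{align}
Put $u_p=\phi_p+\bar\phi_p$. The state is magnetic if a pair is split, $\phi_p\neq\bar\phi_p$, and quadrupolar if $u_1\neq u_2$.

Let $W_\gamma$ denote $W$ with $g$ replaced by $\gamma$, and put $\gamma_\pm=g/(1\pm j)$. For either sign, the bracket in Eq.~(\ref{Fj}) equals, up to a constant,
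\begin{align}
(1\pm j)\left[W_{\gamma_\pm}(\phi)+W_{\gamma_\pm}(\bar\phi)\right]\pm\frac j2(\phi\pm\bar\phi)^2.\label{pair}
\end{align}
Choose the sign of $j$, so that every term is nonnegative. At $h=0$ and $g<1+|j|$, all terms of $F$ can then vanish together. This requires two components in each well, with $\bar\phi_p=-\phi_p$ for $j>0$ and $\bar\phi_p=\phi_p$ for $j<0$. Part (iii) follows.

\emph{A single pair.} Let $Z_\gamma(u)$ be the minimum of $W_\gamma(\phi)+W_\gamma(\bar\phi)$ at fixed $\phi+\bar\phi=u$. For $\gamma\geq1$ the optimal pair is unsplit and $Z_\gamma$ is convex.

For $\gamma<1$ we use Sec.~II with $g$ replaced by $\gamma$. The split stationary pairs form one curve, made of the arcs $(c,b)$, $(a,b)$ and $(a,c)$. We have $a'+b'>0$, and $a'+c'=-(1+b'+R)<0$ by the sum rule. So $u$ increases strictly along this curve, from $-2\phi_s$ to $2\phi_s$. Inside that range the unsplit pair is a local maximum. The optimal pair is thus unique up to order, continuous in $u$, and split exactly for $|u|<2\phi_s$.

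The derivative $Z'_\gamma=\lambda$ is continuous. The curvature is negative only on the arc $(a,c)$ and its mirror image. On that arc $Z_\gamma''=-1/(1+b'+R)$, where
\begin{align}
b'+R=\sum_{m\geq0}\left[A'(m\pi-\lambda)+A'(m\pi+\pi+\lambda)\right].\nonumber
\end{align}
This increases with $\lambda$, since $A'$ is strictly convex and $\lambda>-\pi/2$. Its value at $\lambda=-\Lambda$ is given by Eq.~(\ref{edge}). Therefore
\begin{align}
\inf Z_\gamma''=-\frac{3(1-\gamma)}{3-2\gamma}>-1,\label{Z}
\end{align}
and the infimum is approached only as $|u|\to2\phi_s$.

\emph{The case $j>0$.} Optimizing each pair gives
\begin{align}
F&=Y(u_1)+Y(u_2)+\tfrac12(h-u_1-u_2)^2,\nonumber\\
Y(u)&=(1+j)Z_{\gamma_+}(u)+\tfrac12ju^2.\nonumber
\end{align}
Since $Y''>-1$, the best state with $u_1=u_2=u$ is unique, and $u$ sweeps $(-\pi,\pi)$ continuously as $h$ increases.

By Eq.~(\ref{Z}), $Y$ is strictly convex exactly when $\gamma_+\geq3/(3+j)$, that is, when $g\geq g_Q$. The ground state then has $u_1=u_2$. It is magnetic exactly when $\gamma_+<1$ and $|u|<2\theta$. Setting all four components equal to $\theta$ in the stationarity condition gives the edge of the region (\ref{hc}).

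For $g<g_Q$, choose $h$ so that $Y''(u)<0$. Making the $u_p$ unequal lowers $F$, so the ground state is quadrupolar. It is also magnetic. Otherwise its pairs would be $(\phi_1,\phi_1)$ and $(\phi_2,\phi_2)$, and exchanging partners would lower $F$ by $j(\phi_1-\phi_2)^2$.

\emph{The case $j<0$.} First restrict to unsplit pairs, and put $s=\phi_1+\phi_2$. Optimizing at fixed $s$ with the lower sign in Eq.~(\ref{pair}) gives
\begin{align}
F=2(1-j)Z_{\gamma_-}(s)+\tfrac12(h-2s)^2.\nonumber
\end{align}
This is strictly convex by Eq.~(\ref{Z}). The restricted optimum is therefore continuous in $h$, and it is quadrupolar exactly when $\gamma_-<1$ and $|s|<2\theta$. For $g\geq g_M$ we have $\gamma_+\geq1$, so by the upper sign in Eq.~(\ref{pair}) no pair splits. The restricted optimum is then the ground state, which again gives Eq.~(\ref{hc}).

For $g<g_M$, choose $h$ so that the smaller $\phi_p$ of the restricted optimum vanishes. Since $\gamma_+<1$, splitting that pair lowers $F$, so the ground state is magnetic. It is also quadrupolar. Otherwise both pairs would equal $(\phi,\bar\phi)$, and exchanging partners would lower $F$ by $|j|(\phi-\bar\phi)^2$. This completes parts (i) and (ii). $\square$

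Spin mixing of either sign thus removes phases I and III from the tip of the ordered region. It also partly lifts the degeneracy of phase II at half filling. Of the six diagonal states, $J>0$ selects the four that carry a moment, and $J<0$ selects the two that do not.

\section*{IV. CONCLUSIONS}
We have determined the Hartree-Fock ground state of the U($N$) symmetric AIM for all $N\geq3$ and all parameters. For every half-integer spin $f\geq3/2$ there are $2f$ magnetic phases and $2f+1$ first-order boundaries. The boundaries are particle-hole symmetric and meet at $\pi\Gamma=U$, $E_F-E_d=fU$. Three distinct occupations occur in a ground state only for $N=3$. For $f=3/2$, spin mixing splits Anderson's criterion into separate magnetic and quadrupolar thresholds.

These statements are exact within zero-temperature mean-field theory and do not describe Kondo screening. For $J\neq0$ we have not determined the sequence of phases away from half filling when $g$ lies below both thresholds. That region and finite temperatures remain to be studied.

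\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}
\section*{APPENDIX: Limiting forms of the phase boundaries}
Here $J=0$ and $N\geq4$ is fixed.

\emph{The limit $g\to1$.} Put $\phi_i=\phi_0y_i$. Then $\phi_0^2\simeq3(1-g)$ and $W=\phi_0^4[(y^2-1)^2/12+O(\phi_0^2)]$. Both states that coexist at $h_N$ have $|\lambda|\leq\Lambda=O(\phi_0^3)$. Along any convergent subsequence, their limits therefore minimize $\sum_i(y_i^2-1)^2$ at fixed mean $\bar y=\lim h_N/(N\phi_0)$.

The magnetic state has $y_i=\bar y+\eta$ for $i<N$ and $y_N=\bar y-(N-1)\eta$, with $\eta\geq1/N$ by Eq.~(\ref{mom}). Its energy relative to the uniform state is proportional to
\begin{align}
\eta^2\left[6\bar y^2-2-4(N-2)\bar y\eta+(N^2-3N+3)\eta^2\right].
\end{align}
At coexistence the bracket is nonnegative for all $\eta$ and has a zero, so its discriminant vanishes. This gives $\bar y^2=(N^2-3N+3)/(N^2-N+1)$, which is Eq.~(\ref{tip}).

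\emph{The limit $g\to0$.} Consider phase $k$ at $x=x_{k+1}\equiv k+\Delta$. Put $l=N-k$, $n_+=1-\delta$, $n_-=\varepsilon$ and $e_k=k(k-1)/2-kx$. Equation (\ref{E}) becomes
\begin{align}
\frac EU&=e_k-l\Delta\varepsilon+k(1+\Delta)\delta+\binom l2\varepsilon^2+\binom k2\delta^2\nonumber\\
&-kl\varepsilon\delta-\frac g{\pi^2}\left(l\ln\sin\pi\varepsilon+k\ln\sin\pi\delta\right).
\end{align}
Since $\lambda>0$, we have $\delta=O(g)$. For $l\geq2$ the smaller component is $b\leq-\phi_s$, so $\varepsilon=O(\sqrt g)$. For $l=1$ we have $\varepsilon<1/2$. Hence $l\varepsilon\leq1/2$ for small $g$, and $E/U\geq e_k-l\Delta\varepsilon-O(g)$.

A trial state in phase $k+1$ with $\delta=\varepsilon=g$ has energy $e_k-\Delta+O(gL)$. Comparison gives $\Delta\leq O(gL)$, and the mirror argument then gives $|\Delta|=O(gL)$. The self-consistent equations are
\begin{align}
\frac g\pi\cot\pi\delta&=1+\Delta+(k-1)\delta-l\varepsilon,\nonumber\\
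\frac g\pi\cot\pi\varepsilon&=(l-1)\varepsilon-\Delta-k\delta.
\end{align}
They show that $\delta$ is of exact order $g$, and that $\varepsilon$ is of exact order $\sqrt g$ for $l\geq2$. For $l=1$ they give $1/\varepsilon=O(L)$ and $\Delta\varepsilon=O(g)$. Up to $O(g\ln L)$, therefore,
\begin{align}
\frac EU=e_k+\frac{gL}{\pi^2}\times\begin{cases}k+l/2,&l\geq2,\\ k,&l=1.\end{cases}
\end{align}
For $k\geq1$, the mirror calculation gives $e_{k+1}+(gL/\pi^2)[l-1+(k+1)/2]$ for phase $k+1$. Equating the two energies and using $e_k-e_{k+1}=\Delta$ yields Eq.~(\ref{atom}) for $x_2,\dots,x_N$. The result for $x_1$ follows from Eq.~(\ref{b1}).

\end{document}
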